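\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{tm}{Theorem}[section]
\newtheorem{lem}[tm]{Lemma}
\newtheorem*{tm*}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[tm]{Definition}
\newtheorem{fact}[tm]{Fact}
\newtheorem{rem}[tm]{Remark}

\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\KP}{\mathsf{KP}}
\newcommand{\OR}{\mathrm{OR}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\sub}{\subseteq}
\newcommand{\sats}{\models}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\crit}{cr}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\rg}{rg}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\wfp}{wfp}

\begin{document}

\title{Ultraproducts under ZF and\\
non-constructibility of cofinal embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

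\begin{abstract}
Work in ZF. Schlutzenberg proved that if $V=L(V_\delta)$ and
$\cof(\delta)>\om$, then the identity is the only $\Sigma_1$-elementary map
$V_\delta\to V_\delta$. We give a short, self-contained proof, which needs no
iterates of the embedding and no case distinction on $\delta$. The same proof
excludes $\in$-cofinal $\Sigma_1$-elementary maps $V_\eps\to V_\delta$ with
$\eps<\delta$, a case which Schlutzenberg left open. The method is to
represent $L(V_\delta)$ as an ultraproduct of models $L(V_\eta)$, with $\eta$
varying.
\end{abstract}

\section{Introduction}

Kunen \cite{kunen} used the Axiom of Choice to refute Reinhardt's proposal of
a non-trivial elementary embedding $j:V\to V$. Suzuki \cite{suzuki} showed that
$\ZF$ suffices for the refutation when $j$ is definable from parameters. For
embeddings of a rank $V_\delta$, one can replace definability by the more
generous notion of constructibility, and ask whether $j$ can belong to
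$L(V_\delta)$.

Schlutzenberg \cite[Theorem 6.9(1)]{extenders} showed that if $V=L(V_\delta)$
and $\cof(\delta)>\om$, then there is no non-trivial $\Sigma_1$-elementary
$j:V_\delta\to V_\delta$. He credits Goldberg with an earlier, independent
proof for inaccessible $\delta$. For cofinal embeddings $V_\eps\to V_\delta$
with $\eps<\delta$, he obtained restrictions
\cite[Theorem 6.9(2)]{extenders} and left their existence open. We treat both
cases with one argument:

\begin{tm*}[\ref{tm:main}]
Assume $\ZF+V=L(V_\delta)$, where $\delta$ is a limit ordinal of uncountable
cofinality. Then for no limit $\eps\leq\delta$ is there a non-trivial
$\in$-cofinal $\Sigma_1$-elementary $j:V_\eps\to V_\delta$. In particular,
every $\Sigma_1$-elementary $j:V_\delta\to V_\delta$ is the identity.
\end{tm*}

The proof in \cite{extenders} produces an elementary embedding $V\to V$ by
an ultrapower and then quotes Suzuki's theorem. This requires a continuity
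property which $j$ may lack. The property has three forms, according to whether
$\delta$ is inaccessible, singular, or regular but not inaccessible. It is
secured by passing to one of the iterates $j,j(j),\ldots$, using the analysis
of these iterates in \cite[\S5]{periodicity}. When $\eps<\delta$ the iterates
are not available.

We do not try to extend $j$. We take the least ordinal $d$ of the ultrapower
which lies above all ordinals ${<\delta}$, and form the ultraproduct of the
models $L(V_\eta)$, as $\eta$ runs through the values of a function
representing $d$. The minimality of $d$ replaces continuity. It gives
{\L}o\'{s}' theorem, and it shows that the base set of the ultraproduct is
$V_\delta$. If $\cof(\delta)>\om$, the ultraproduct is wellfounded and so is
$L(V_\delta)$ itself. Were $j$ an element of it, some factor $L(V_\eta)$ would
contain a counterexample with smaller critical point.

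The same ultraproduct, now possibly illfounded, also gives the companion result
\cite[Theorem 7.6]{extenders}, stated there for countable cofinality:

\begin{tm*}[\ref{tm:adm}]
Assume $\ZF$. Let $\eps\leq\delta$ be limits and $j:V_\eps\to V_\delta$ be
non-trivial, $\in$-cofinal and $\Sigma_1$-elementary. Then $j$ is not in the
least admissible set having $V_\delta$ as an element, and is neither $\Sigma_1$
nor $\Pi_1$ over that set in parameters.
\end{tm*}

Several ingredients are borrowed. Minimizing the critical point is Suzuki's
argument. From \cite[Lemma 6.4]{extenders} we take two ideas: finding witnesses
by bounding the ranks of their defining parameters, and proving wellfoundedness
by making least choices of ordinals and then applying $j$ to a wellfounded
relation. The use of wellfounded parts in \S\ref{sec:adm} also follows
\cite{extenders}. Least unbounded functions are the classical device for
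normalizing a measure (see \cite{kanamori}). Our ultraproduct is analogous to
the ultraproduct of the models $L(\sigma)$ by a normal fine measure on
$\mathcal{P}_{\om_1}(\mathbb{R})$, familiar from determinacy
(cf.~Solovay \cite{solovay}). No result of \cite{periodicity},
\cite{extenders} or \cite{suzuki} is assumed below.

\subsection{Background and conventions}\label{subsec:background}

The background theory is $\ZF$. Classes are definable from parameters, and
statements about classes or about truth in class models are schemes. For an
extensional structure $M$, we identify the wellfounded part $\wfp(M)$ with its
transitive collapse.

By an \emph{embedding} we mean a $\Sigma_1$-elementary $j:V_\eps\to V_\delta$,
with $\eps,\delta$ limit ordinals, which is \emph{$\in$-cofinal}: each
$a\in V_\delta$ belongs to some $j(X)$. It is \emph{non-trivial} if
$j(x)\neq x$ for some $x$.

The statements ``$R$ is a wellfounded relation'' and
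``$s=\langle V_\beta\rangle_{\beta\leq\alpha}$'' are $\Pi_1$, and limit ranks
evaluate them correctly. So by $\Sigma_1$-elementarity, $j$ sends wellfounded
relations to wellfounded relations, and $j(V_\alpha)=V_{j(\alpha)}$. As
$j(\alpha)\geq\alpha$, it follows that $\in$-cofinality is automatic when
$\eps=\delta$. An embedding maps $\eps$ increasingly and cofinally into
$\delta$, so $\eps\leq\delta$ and $\cof(\eps)=\cof(\delta)$. If $j$ fixes every
ordinal, then it fixes each $V_\alpha$, and by induction on rank it is trivial.
So a non-trivial $j$ has a \emph{critical point} $\crit(j)$, the least ordinal
it moves, and clearly $\om<\crit(j)<\eps$.

Recall that for limit $\eta$ there is a surjection
$h_\eta:\OR\times V_\eta\to L(V_\eta)$, definable uniformly in $\eta$. Applying
this in $L(V_\eps)$, and coding $\eta$ into the ordinal argument, we get a
function $h:\OR\times V_\eps\to L(V_\eps)$, definable over $L(V_\eps)$ from
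$\eps$, such that
\begin{equation}\label{eqn:h}
 L(V_\eta)\sub h[\OR\times V_\eta]\quad\text{for every limit }\eta\leq\eps.
\end{equation}

\section{Ultraproducts under $\ZF$}\label{sec:ultraproducts}

Fix a non-trivial embedding $j:V_\eps\to V_\delta$, and let $W=L(V_\eps)$. We
begin with notation for the usual ultrapower of $W$ derived from $j$.

\begin{dfn}\label{dfn:term}
A \emph{term} is a pair $(f,a)$, where $f\in W$ is a function,
$\dom(f)\in V_\eps$ and $a\in j(\dom(f))$. Let $t_i=(f_i,a_i)$ be terms for
$1\leq i\leq n$, and let $P$ be a formula, evaluated in $V$ and possibly with
parameters. The \emph{test set} of $P(t_1,\ldots,t_n)$ is
\[ A=\Big\{(u_1,\ldots,u_n)\in\prod_i\dom(f_i)\Bigm|
 P(f_1(u_1),\ldots,f_n(u_n))\Big\}\in V_\eps. \]
We say that $P(t_1,\ldots,t_n)$ holds \emph{almost everywhere} (a.e.) iff
$(a_1,\ldots,a_n)\in j(A)$.
\end{dfn}

\begin{lem}\label{lem:rules}\leavevmode
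\begin{enumerate}
\item\label{item:transfer} Truth a.e.\ commutes with $\neg$ and $\wedge$, and
is unaffected by permuting or identifying variables, or adding unused ones. A
formula true of all values holds a.e.\ of any terms, and a formula which holds
a.e.\ of some terms is true of some values. Also, $(f,a)\in\rg(f)$ a.e.
\item\label{item:compose} If $G:W^n\to W$ is definable over $W$ from parameters
and $\vec t$ are terms, then there is a term $s$ with $s=G(\vec t\,)$ a.e.
\item\label{item:witness} Let $g\in W$ be a function with $\dom(g)\in V_\eps$.
If $\exists y\in\rg(g)\,P(y,\vec t\,)$ holds a.e., then there is a term $(g,b)$
such that $P((g,b),\vec t\,)$ holds a.e.
\end{enumerate}
\end{lem}
\begin{proof}
By $\Sigma_0$-elementarity, $j$ commutes with finite products, intersections
and differences, and with images and preimages under maps which permute, repeat
or omit coordinates. This gives part \ref{item:transfer}. Now write
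$t_i=(f_i,a_i)$.

Part \ref{item:compose}: Let $f(\vec u)=G(f_1(u_1),\ldots,f_n(u_n))$ and
$s=(f,\vec a)$. The test set of $s=G(\vec t\,)$ contains every tuple
$(\vec u,u_1,\ldots,u_n)$ with $\vec u\in\dom(f)$, so its image under $j$
contains $(\vec a,a_1,\ldots,a_n)$.

Part \ref{item:witness}: The test set $A$ of the hypothesis is the projection
of
\[ B=\{(w,u_1,\ldots,u_n)\mid P(g(w),f_1(u_1),\ldots,f_n(u_n))\}. \]
So $j(A)$ is the projection of $j(B)$, and there is $b$ with
$(b,a_1,\ldots,a_n)\in j(B)$.
\end{proof}

By part \ref{item:transfer}, any consequence of finitely many statements which
hold a.e.\ also holds a.e. We use this without comment. We write $G(\vec t\,)$
for the term constructed in part \ref{item:compose}, and for $x\in W$ we write
$c_x$ for the constant term $(\{(0,x)\},0)$.

\begin{dfn}
A term $t$ is an \emph{ordinal term} iff $t\in\OR$ a.e. The ordinal terms are
linearly preordered by ``$s\leq t$ a.e.'', and words such as \emph{below} and
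\emph{least} refer to this order. An ordinal term $t$ is \emph{bounded} iff
there is $\beta<\eps$ such that $t<\beta$ a.e. A \emph{threshold} is a least
unbounded ordinal term.
\end{dfn}

For the rest of this section, suppose that $d$ is a threshold. As $c_\eps$ is
unbounded, $d\leq\eps$ a.e. Also $d$ is a.e.\ a limit ordinal. For $d>0$ a.e.,
and if $d$ were a.e.\ a successor, then the term $\bigcup d$ would be bounded,
and hence so would $d$.

\begin{dfn}
The \emph{ultraproduct} $N$ consists of the terms $t$ such that $t\in L(V_d)$
a.e., modulo equality a.e., with the relation of membership a.e. We write $[t]$
for the equivalence class of $t$, made into a set by Scott's trick.
\end{dfn}

As usual, $N$ is set-like, since each member of $[(f,a)]$ in $N$ is represented
by a term whose function takes values in $\{\emptyset\}\cup\bigcup\rg(f)$.

\begin{lem}[{\L}o\'{s}' theorem]\label{lem:los}
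For each formula $\varphi$ and all $[t_1],\ldots,[t_n]\in N$,
\[ N\sats\varphi([t_1],\ldots,[t_n])\iff
 \text{``}L(V_d)\sats\varphi(t_1,\ldots,t_n)\text{'' holds a.e.} \]
\end{lem}
\begin{proof}
We induct on $\varphi$. By Lemma \ref{lem:rules}(\ref{item:transfer}), the only
step needing an argument is the implication from right to left when $\varphi$
is $\exists y\,\psi(y,\vec x)$.

Call $y$ a \emph{witness for} $(\eta,\vec x)$ iff $\eta\leq\eps$ is a limit,
$y,\vec x\in L(V_\eta)$ and $L(V_\eta)\sats\psi(y,\vec x)$. If there is a
witness, then by (\ref{eqn:h}) there are ordinals $\rho<\eta$ and $\xi$ such
that $h(\xi,p)$ is a witness for some $p\in V_\rho$. Let
$(\rho(\eta,\vec x),\xi(\eta,\vec x))$ be the lexicographically least such
pair, or $(0,0)$ if there is no witness. These functions are definable over
$W$, so we have terms $r=\rho(d,\vec t\,)$ and $s=\xi(d,\vec t\,)$. By
hypothesis, a.e.,
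\[ r<d\ \text{ and }\
 \exists p\in V_r\ [h(s,p)\text{ is a witness for }(d,\vec t\,)]. \]
Since $d$ is a threshold, there is $\beta<\eps$ with $r<\beta$ a.e. Write
$s=(f,a)$, and define $g\in W$ on $\dom(f)\times V_\beta$ by
$g(u,p)=h(f(u),p)$. As $s\in\rg(f)$ a.e., it holds a.e.\ that $\rg(g)$ contains
a witness for $(d,\vec t\,)$. By Lemma \ref{lem:rules}(\ref{item:witness}),
some term $y$ is a.e.\ a witness for $(d,\vec t\,)$. Then $[y]\in N$, and by
induction $N\sats\psi([y],[t_1],\ldots,[t_n])$.
\end{proof}

Let $v=[V_d]\in N$. By the lemma,
$N\sats\ZF+\text{``}v=V_{[d]}\text{ and }V=L(v)\text{''}$.

\begin{lem}\label{lem:reflection}
Let $\kappa=\crit(j)$. Then:
\begin{enumerate}
\item\label{item:base} $v\in\wfp(N)$, $v=V_\delta$ and $[d]=\delta$.
\item\label{item:reflect} If $N\sats\varphi(\kappa,\delta)$, then there are
$\bar\kappa<\kappa$ and a limit $\eta\leq\eps$ such that
$L(V_\eta)\sats\varphi(\bar\kappa,\eta)$.
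\end{enumerate}
\end{lem}
\begin{proof}
Part \ref{item:base}: Call terms of the form $(\id_X,a)$ \emph{basic}. As $j$
is $\in$-cofinal, every $a\in V_\delta$ occurs in a basic term. By
$\Sigma_0$-elementarity, $(\id_X,a)\in(\id_Y,b)$ a.e.\ iff $a\in b$, and
likewise for equality. Every basic term is a.e.\ in $V_d$, because $d$ is
unbounded. Conversely, suppose $t\in V_d$ a.e. Then the term $\rank(t)$ is below
$d$, hence bounded, so $t\in V_\beta$ a.e.\ for some $\beta<\eps$. By Lemma
\ref{lem:rules}(\ref{item:witness}) with $g=\id_{V_\beta}$, the term $t$ is
a.e.\ equal to a basic term.

Thus $[(\id_X,a)]\mapsto a$ is an isomorphism from the $N$-members of $v$ onto
$V_\delta$. Since $v$ is transitive in $N$, this is the transitive collapse, and
$v=V_\delta$. In $N$, $[d]$ is the set of ordinals in $v$, so $[d]=\delta$.

Part \ref{item:reflect}: Since $\kappa\in j(\kappa)$, we have the basic term
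$t=(\id_\kappa,\kappa)$, and $[t]=\kappa$. By Lemma \ref{lem:los}, the statement
\[ t<\kappa,\quad d\text{ is a limit ordinal}\leq\eps,\quad
 L(V_d)\sats\varphi(t,d) \]
holds a.e. So it is true of some values $\bar\kappa,\eta$ in place of $t,d$.
\end{proof}

\section{Uncountable cofinality and $L(V_\delta)$}

\begin{lem}\label{lem:wf}
Let $j:V_\eps\to V_\delta$ be a non-trivial embedding with $\cof(\eps)>\om$.
Then every non-empty class $C$ of ordinal terms has a least member.
\end{lem}
\begin{proof}
For $\xi\in\OR$ and $\alpha<\eps$, define
$F_{\xi\alpha}:V_\alpha\times V_\alpha\to\OR$ in $W$ by
\[ F_{\xi\alpha}(p,u)=h(\xi,p)(u) \]
when the right side is defined and is an ordinal, and $F_{\xi\alpha}(p,u)=0$
otherwise. Wellorder these functions by their lexicographically least indices.
Given an ordinal term $(f,a)$, write $f=h(\xi,p)$ and take $\alpha<\eps$ with
$p,\dom(f)\in V_\alpha$. Then $\rg(f)\cap\OR\sub\rg(F_{\xi\alpha})$, so by Lemma
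\ref{lem:rules}(\ref{item:witness}), $(f,a)$ is a.e.\ equal to some term
$(F_{\xi\alpha},b)$. We may therefore replace $C$ by the class of all terms of
this form which are a.e.\ equal to a member of $C$.

For a fixed $F=F_{\xi\alpha}$, the strict order on the terms $(F,a)$ is given by
the wellfounded relation $j(\{(u,w)\mid F(u)<F(w)\})$. So if $F$ occurs in $C$,
then among the members of $C$ with function $F$ there is a least one.

Suppose $C$ has no least member. Let $F_0$ be the first function occurring in
$C$. Given $F_n$, let $F_{n+1}$ be the first function such that some
$(F_{n+1},b)\in C$ is strictly below every $(F_n,a)\in C$. It exists by the
previous paragraph. Since $\cof(\eps)>\om$, the domains of the $F_n$ have ranks
bounded in $\eps$, so the wellfounded relation
\[ R=\{((m,u),(n,w))\mid m,n<\om\text{ and }F_m(u)<F_n(w)\} \]
belongs to $V_\eps$. Hence $j(R)$ is wellfounded. As $j$ fixes the integers, for
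all terms $(F_m,b)$ and $(F_n,a)$ we have
\[ ((m,b),(n,a))\in j(R)\iff(F_m,b)<(F_n,a)\text{ a.e.} \]
So the non-empty set $\{(n,a)\mid(F_n,a)\in C\}$ has no $j(R)$-minimal element,
a contradiction.
\end{proof}

\begin{tm}\label{tm:main}
Assume $V=L(V_\delta)$, where $\delta$ is a limit and $\cof(\delta)>\om$. Then
there is no non-trivial embedding $V_\eps\to V_\delta$, for any limit
$\eps\leq\delta$. In particular, every $\Sigma_1$-elementary
$j:V_\delta\to V_\delta$ is the identity.
\end{tm}
\begin{proof}
Let $\varphi(\kappa,\delta)$ say that $\delta$ is a limit ordinal of uncountable
cofinality and $\kappa$ is the critical point of a non-trivial embedding into
$V_\delta$. Suppose the theorem fails. Let $\kappa$ be least such that
$L(V_\delta)\sats\varphi(\kappa,\delta)$ for \emph{some} $\delta$. Fix such a
$\delta$ and work in $L(V_\delta)$; this does not change $L(V_\eta)$ for
$\eta\leq\delta$. Let $j:V_\eps\to V_\delta$ witness $\varphi(\kappa,\delta)$.

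We have $\cof(\eps)=\cof(\delta)>\om$, so Lemma \ref{lem:wf} applies. Taking $C$
to be the class of unbounded ordinal terms, which contains $c_\eps$, we get a
threshold $d$. Let $N$ be the resulting ultraproduct. If $s\in t$ a.e., then
$\rank(s)<\rank(t)$ a.e., so $N$ is wellfounded by Lemma \ref{lem:wf} again. It
is a proper class, since the elements $[c_\alpha]$ for $\alpha\in\OR$ are
distinct. By Lemmas \ref{lem:los} and \ref{lem:reflection}(\ref{item:base}), $N$
is therefore a transitive proper class model of $\ZF+V=L(v)$, with $v=V_\delta$.

So $N=L(V_\delta)$, and $N\sats\varphi(\kappa,\delta)$. Lemma
\ref{lem:reflection}(\ref{item:reflect}) now gives $\bar\kappa<\kappa$ and
$\eta\leq\eps$ with $L(V_\eta)\sats\varphi(\bar\kappa,\eta)$, contrary to the
choice of $\kappa$.
\end{proof}

\begin{rem}
The threshold need not be $c_\eps$. For example, if $\kappa=\crit(j)$ and
$f:\kappa\to\eps$ is an increasing cofinal function in $W$, then $(f,\kappa)$ is
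unbounded and strictly below $c_\eps$. This is the kind of discontinuity which
\cite{extenders} removes by iterating $j$. Here it only means that almost all
factors $L(V_\eta)$ have $\eta<\eps$. That does no harm, because $\kappa$ was
minimized over all $\delta$ at once.
\end{rem}

\section{Countable cofinality and the next admissible set}\label{sec:adm}

For limit $\delta$, let $A_\delta$ be the least admissible set with
$V_\delta\in A_\delta$. It is a level of the $L(V_\delta)$-hierarchy. We use
Ville's Truncation Lemma \cite[II.8]{barwise}:

\begin{fact}\label{fact:ville}
If $B$ is a set model of $\KP$, then $\wfp(B)$ is admissible.
\end{fact}

\begin{tm}\label{tm:adm}
Let $j:V_\eps\to V_\delta$ be a non-trivial embedding. Then $j\notin A_\delta$,
and $j$ is neither $\Sigma_1$ nor $\Pi_1$ over $A_\delta$ in parameters.
\end{tm}
\begin{proof}
For $x\in V_\eps$ and $y\in V_\delta$ we have $(x,y)\in j$ iff
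$\forall z\in V_\delta\,[z\neq y\Rightarrow(x,z)\notin j]$. So if $j$ is $\Pi_1$
over $A_\delta$, then it is $\Sigma_1$, by $\Sigma_1$-Collection. And if $j$ is
$\Sigma_1$, then $j\in A_\delta$, by $\Sigma_1$-Replacement. It therefore
suffices to refute $j\in A_\delta$.

Let $\varphi(\kappa,\delta)$ say that $\delta$ is a limit and $\kappa$ is the
critical point of a non-trivial embedding into $V_\delta$ which belongs to
$A_\delta$. As before, suppose $\kappa$ is least such that
$L(V_\delta)\sats\varphi(\kappa,\delta)$ for some $\delta$. Work in such an
$L(V_\delta)$, and fix a witness $j:V_\eps\to V_\delta$. By Theorem
\ref{tm:main}, there is a sequence $\langle\beta_n\rangle_{n<\om}$ cofinal in
$\eps$.

We claim that $c_\eps$ is a threshold. Suppose $(f,a)<\eps$ a.e., and let
$X_n=\{u\in\dom(f)\mid f(u)\in\beta_n\}$. Then
$\langle X_n\rangle_{n<\om}\in V_\eps$ and $j(\om)=\om$, so
\[ a\in j\Big(\bigcup_{n<\om}X_n\Big)=\bigcup_{n<\om}j(X_n). \]
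Hence $(f,a)$ is bounded, as required.

Let $N$ be the resulting ultraproduct and $B=(A_\delta)^N$. The $N$-members of
$B$ form a set model of $\KP$, which is transitive in $N$ and has $V_\delta$ in
its wellfounded part. By Fact \ref{fact:ville},
$j\in A_\delta\sub\wfp(B)\sub\wfp(N)$. Since $N$ has the true $\om$, $V_\eps$
and $V_\delta$, it agrees that $j$ is an embedding with critical point $\kappa$.
So $N\sats\varphi(\kappa,\delta)$, and Lemma
\ref{lem:reflection}(\ref{item:reflect}) again contradicts the choice of
$\kappa$.
\end{proof}

\begin{rem}
The hypothesis on cofinality in Theorem \ref{tm:main} cannot be dropped, if
$\mathsf{ZFC}+I_3$ is consistent. By \cite[\S7]{extenders}, it is then
consistent that a non-trivial elementary $j:V_\delta\to V_\delta$ is definable
over $A_\delta$ from the parameter $V_\delta$, by the conjunction of a
$\Sigma_1$ and a $\Pi_1$ formula.
\end{rem}

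\begin{thebibliography}{9}

\bibitem{barwise}
J.~Barwise. \emph{Admissible Sets and Structures}. Springer, 1975.

\bibitem{periodicity}
G.~Goldberg and F.~Schlutzenberg. Periodicity in the cumulative hierarchy.
arXiv:2006.01103.

\bibitem{kanamori}
A.~Kanamori. \emph{The Higher Infinite}. Second edition, Springer, 2003.

\bibitem{kunen}
K.~Kunen. Elementary embeddings and infinitary combinatorics.
\emph{J. Symbolic Logic} 36 (1971), 407--413.

\bibitem{extenders}
F.~Schlutzenberg. Extenders under ZF and constructibility of rank-to-rank
embeddings. arXiv:2006.10574.

\bibitem{solovay}
R.~M.~Solovay. The independence of DC from AD. In \emph{Cabal Seminar 76--77},
Lecture Notes in Mathematics 689, Springer, 1978, 171--183.

\bibitem{suzuki}
A.~Suzuki. No elementary embedding from $V$ into $V$ is definable from
parameters. \emph{J. Symbolic Logic} 64 (1999), 1591--1594.

\end{thebibliography}

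\end{document}
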